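\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Chern--Simons--Schr\"odinger standing waves at every frequency below the threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study radial standing waves of the planar Chern--Simons--Schr\"odinger equation with nonlinearity $|u|^{p-2}u$, $2<p<4$. Pomponio and Ruiz showed that the action is unbounded from below exactly when the frequency $\omega$ is smaller than an explicit number $\omega_0$, and they found a positive solution for almost every $\omega\in(0,\omega_0)$. We prove that one exists for every such $\omega$, with or without a vortex at the origin. We also show that $\omega_0$ is the first of an explicit sequence $\lambda_k\searrow0$ of eigenvalues of a scaled problem, which describes concentric rings escaping to infinity. There are at least $k$ pairs of solutions for every $\omega\in(0,\lambda_k)$, and solutions with bounded energy can lose compactness only at these eigenvalues. Without a vortex, the action attains its infimum at $\omega=\omega_0$, although it is not coercive.
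\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the existence and the number of radial solutions of
\begin{equation}\label{P}
-\Delta u+\left(\omega+\frac{(h_u(|x|)-N)^2}{|x|^2}+\int_{|x|}^\infty\frac{h_u(s)-N}{s}\,u^2(s)\,ds\right)u=|u|^{p-2}u\quad\text{in }\R^2,
\tag{$\mathcal P$}
\end{equation}
where $2<p<4$, $\omega>0$, $N\in\mathbb Z$ and
$$h_u(r)=\frac12\int_0^r s\,u^2(s)\,ds .$$
Solutions give standing waves of frequency $\omega$, with a vortex of order $N$ at the origin, for the Chern--Simons--Schr\"odinger system of Jackiw and Pi \cite{JP} with a power nonlinearity. The reduction is carried out in \cite{BHS1,BHS2}.

We work in the Hilbert space $E$ of radial functions on $\R^2$ with
$$\|u\|^2=\int_0^\infty\Big(u'^2+u^2+\frac{N^2}{r^2}u^2\Big)r\,dr<\infty .$$
By a solution we mean a critical point in $E$ of the action
$$\Phi_\omega(u)=\int_0^\infty\Big[\frac12\big(u'^2+a^2u^2+\omega u^2\big)-\frac1p|u|^p\Big]r\,dr,\qquad a(r)=\frac{h_u(r)-N}{r}.$$
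We call $\Phi_\omega(u)$ the energy and $\mu(u)=h_u(\infty)$ the mass of $u$, so that $\Phi_\omega=\Phi_0+\omega\mu$. A solution is positive if $u(r)>0$ for all $r>0$.

The variational study of \eqref{P} began with Byeon, Huh and Seok \cite{BHS1,BHS2}. For $p>4$ they obtained a solution for each $\omega>0$. For $2<p<4$ they minimised at fixed mass, which leaves the frequency undetermined. The problem with prescribed frequency was taken up by Pomponio and Ruiz \cite{PR}, who found an explicit $\omega_0>0$ with the following properties when $N=0$.
\begin{enumerate}
\item[(a)] $\Phi_\omega$ is unbounded from below for $\omega<\omega_0$ and coercive for $\omega>\omega_0$. At $\omega=\omega_0$ it is bounded from below and not coercive.
\item[(b)] For some $\tilde\omega>\omega_0$ there are two positive solutions when $\omega\in(\omega_0,\tilde\omega)$. For large $\omega$ there is no nontrivial solution.
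\item[(c)] There is a positive solution for \emph{almost every} $\omega\in(0,\omega_0)$.
\end{enumerate}
Jiang, Pomponio and Ruiz \cite{JPR} treated vortices, with the same threshold and again for almost every frequency below it. The exceptional set comes from Struwe's monotonicity trick, which is used because Palais--Smale sequences are not known to be bounded. For $N=0$, a rescaling of the small coupling result of Cunha, d'Avenia, Pomponio and Siciliano \cite{CDPS} gives any fixed number of solutions when $\omega$ is below an unspecified constant. To our knowledge, it has remained open whether (c) holds for every $\omega\in(0,\omega_0)$, and whether a solution exists at $\omega_0$.

We answer both questions using the idea of a \emph{scaled eigenvalue problem}. It is due to Mercuri and Perera \cite{MP}, and we follow its use by Gloss, Mercuri, Perera and Ribeiro \cite{GMPR} for fractional Schr\"odinger--Poisson--Slater equations; see \cite{MMP,Pe} for later developments. In that approach one finds a scaling under which the leading part of the action is homogeneous. The eigenvalues of this part are the parameters at which boundedness may fail. They also count solutions, because each one comes with a symmetric set of known index that the scaling carries to negative energy.

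Three new points arise for \eqref{P}. First, the relevant scaling does not act on $E$. It acts on configurations of concentric rings, multiplying their radii and keeping their profiles. A single ring gives the limit functional of \cite{PR}. Second, the resulting eigenvalue problem can be solved completely. Third, infinitely many eigenvalues lie in $(0,\omega_0)$, so resonance cannot be avoided. We show that at the $j$-th eigenvalue a solution of large mass has $j-1$ concave directions along which the action falls below zero, and that such solutions can be cut out of the minimax sets.

\subsection*{Main results}
\addcontentsline{toc}{subsection}{Main results}

For $\kappa>0$ let $W_\kappa$ be the positive even solution in $H^1(\R)$ of $-W''+\kappa W=W^{p-1}$. Put
$$m=\int_\R W_1^2,\qquad \gamma=\frac{p-2}{p+2}\in\Big(0,\frac13\Big),\qquad \sigma=\frac{p-2}{4-p},$$
and, for $0\le x<1$,
\begin{gather*}
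K(x)=\left(\frac{12\gamma}{m^2}\,\frac{(1-x)^2}{1+x+x^2}\right)^{\sigma/2},\\
\alpha(x)=K(x)\Big(1-\frac{3\gamma x^2}{1+x+x^2}\Big),\qquad
\beta(x)=K(x)\Big(1-\frac{3\gamma}{1+x+x^2}\Big).
\end{gather*}
We have $K'<0$, $\alpha'<0$, $\alpha(1^-)=0$ and $0<\beta<\alpha$. Hence the recursion
\begin{equation}\label{rec}
x_1=0,\qquad \lambda_k=\beta(x_k),\qquad \alpha(x_{k+1})=\lambda_k
\end{equation}
defines a strictly increasing sequence $(x_k)$ and a strictly decreasing sequence $(\lambda_k)$. The first term
$$\lambda_1=(1-3\gamma)\big(12\gamma/m^2\big)^{\sigma/2}$$
is the threshold $\omega_0$ of \cite{PR}. We shall see that
\begin{equation}\label{weyl}
\lim_{k\to\infty}k^\sigma\lambda_k=3^{-\sigma/2}(1+\sigma)^{1+\sigma}\lambda_1 .
\end{equation}

In the first three theorems $N$ is any integer.

\begin{theorem}\label{Tpos}
For every $\omega\in(0,\lambda_1)$, problem \eqref{P} has a positive solution with positive energy.
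\end{theorem}

\begin{theorem}\label{Tmult}
For every $k\ge1$ and every $\omega\in(0,\lambda_k)$, problem \eqref{P} has at least $k$ distinct pairs $\pm u$ of solutions with positive energy.
\end{theorem}

By \eqref{weyl}, the number of solutions grows at least like $\omega^{-(4-p)/(p-2)}$ as $\omega\to0$. Both theorems rest on the following compactness result.

\begin{theorem}\label{Tcomp}
Let $u_n$ be solutions with frequencies $\omega_n\to\omega>0$. Then $\Phi_{\omega_n}(u_n)$ is bounded from above. If it is also bounded from below and $\omega\notin\{\lambda_k:k\ge1\}$, then a subsequence of $(u_n)$ converges in $E$.
\end{theorem}

The last theorem deals with the threshold itself.

\begin{theorem}\label{Tend}
If $N=0$, then $\inf_E\Phi_{\lambda_1}$ is attained at a positive solution.
\end{theorem}

Combining Theorems \ref{Tpos} and \ref{Tend} with (b), we obtain

\begin{corollary}
If $N=0$, then \eqref{P} has a positive solution for every $\omega\in(0,\tilde\omega)$.
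\end{corollary}

\begin{remark}
We do not treat $\omega=\lambda_1$ when $N\ne0$, and we do not claim that the count in Theorem \ref{Tmult} is exact.
\end{remark}

Section \ref{Sscaled} solves the scaled problem, Section \ref{Scomp} proves Theorem \ref{Tcomp}, and Sections \ref{Sbelow} and \ref{Send} contain the existence proofs. Two technical lemmas are postponed.
\begin{itemize}
\item \textbf{Appendix A} gives estimates that hold for all solutions, whatever their mass or energy.
\item \textbf{Appendix B} contains the explicit inequalities needed at the threshold.
\end{itemize}

\section{A scaled problem at infinity}\label{Sscaled}

We first recall some facts about $\Phi_\omega$ from \cite{BHS1,BHS2}. It is the sum of a positive definite quadratic form and a $C^1$ functional that is $o(\|u\|^2)$ at the origin and has a completely continuous derivative. Indeed, on bounded subsets of $E$ the coefficient $(h_u^2-2Nh_u)/r^2+\int_r^\infty au^2$ is $O(r^{-1/2})$, and $E$ embeds compactly in $L^2(r^{1/2}dr)$ and in $L^p(r\,dr)$. In particular, bounded Palais--Smale sequences have convergent subsequences.

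Since $(ra)'=ru^2/2$, an integration by parts gives the self-dual inequality
\begin{equation}\label{sd}
\frac12\int_0^\infty u^4r\,dr=-2\int_0^\infty auu'\,r\,dr\le\int_0^\infty(u'^2+a^2u^2)\,r\,dr .
\end{equation}
As $2<p<4$, it follows that
\begin{equation}\label{lower}
\Phi_\omega(u)\ge\frac14\int_0^\infty(u'^2+a^2u^2)\,r\,dr-C_p\,\mu(u).
\end{equation}

The solitons satisfy $W_\kappa(x)=\kappa^{1/(p-2)}W_1(\sqrt\kappa\,x)$. Testing their equation with $W_\kappa$ and using its first integral, we get
\begin{equation}\label{sol}
M(\kappa):=\int_\R W_\kappa^2=m\kappa^{\frac12+\frac1\sigma},\quad \int_\R W_\kappa'^2=\gamma\kappa M(\kappa),\quad \int_\R W_\kappa^p=(1+\gamma)\kappa M(\kappa).
\end{equation}

A \emph{configuration} of $j$ rings is a list $z=(R_i,w_i)_{i=1}^j$ with $0<R_1<\dots<R_j$ and $w_i\in H^1(\R)$. Its fluxes are $h_0=0$ and $h_i=h_{i-1}+\frac{R_i}2\int_\R w_i^2$. We define
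$$I(z)=\sum_{i=1}^j\left[R_i\int_\R\Big(\frac12w_i'^2-\frac1p|w_i|^p\Big)+\frac{h_i^3-h_{i-1}^3}{3R_i^2}\right],\qquad J(z)=h_j .$$
Under the scaling $z_t=(tR_i,w_i)_{i=1}^j$ we have $I(z_t)=tI(z)$ and $J(z_t)=tJ(z)$. The next lemma says that $\Phi_\omega$ is asymptotically scaled, with leading part $I+\omega J$.

\begin{lemma}\label{limit}
Let $z$ be a configuration, $t_n\to\infty$, $r_0^n=1$, and $r_i^n/t_n\to R_i$ for $1\le i\le j$. Let $u_n\in E$ satisfy
\begin{equation}\label{decay}
\begin{gathered}
\int_0^1\Big(u_n'^2+u_n^2+\frac{N^2}{r^2}u_n^2\Big)r\,dr\le C,\\
|u_n(r)|+|u_n'(r)|\le C\sum_{i=0}^je^{-c|r-r_i^n|}\quad\text{for }r>1,
\end{gathered}
\end{equation}
with constants $C,c>0$, and let $u_n(r_i^n+\cdot)\to w_i$ in $C^1_{\rm loc}(\R)$ for $1\le i\le j$. Then
$$\mu(u_n)/t_n\to J(z)\quad\text{and}\quad\Phi_\omega(u_n)/t_n\to I(z)+\omega J(z).$$
\end{lemma}
\begin{proof}
Split $(0,\infty)$ at the midpoints between consecutive $r_i^n$. The first piece contributes $O(1)$ to each integral. On the piece containing $r_i^n$, write $r=r_i^n+x$. Then
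$$\frac{r}{t_n}\to R_i,\qquad \frac{h_{u_n}(r)-N}{t_n}\to h(x):=h_{i-1}+\frac{R_i}2\int_{-\infty}^xw_i^2 .$$
Since $\frac1{2R_i}\int_\R h^2w_i^2=(h_i^3-h_{i-1}^3)/(3R_i^2)$, the claim follows by dominated convergence.
\end{proof}

Given $0\le h_-<h_+$ and $R>0$, let $\kappa$ be determined by $RM(\kappa)=2(h_+-h_-)$. By \eqref{sol}, a ring $(R,\pm W_\kappa)$ that raises the flux from $h_-$ to $h_+$ contributes to $I$ the amount
$$e(h_-,h_+,R)=(2\gamma-1)\kappa\,(h_+-h_-)+\frac{h_+^3-h_-^3}{3R^2}.$$
We call this ring \emph{balanced} if $h_+^2+h_+h_-+h_-^2=3\gamma\kappa R^2$. By \eqref{sol}, this is equivalent to $\kappa=K(x)$, where $x=h_-/h_+$. For a balanced ring, $e=-\Lambda(h_-,h_+)$, where
$$\Lambda(h_-,h_+)=(1-3\gamma)K(x)(h_+-h_-)=\lambda_1\frac{(h_+-h_-)^{1+3\sigma/2}}{(h_+^3-h_-^3)^{\sigma/2}} .$$
Using $(1-3\gamma)(1+3\sigma/2)=1$ and the homogeneity of $\Lambda$, we find
\begin{equation}\label{dL}
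\partial_-\Lambda=-\alpha(x),\qquad \partial_+\Lambda=\beta(x),\qquad D^2\Lambda[\xi,\xi]=-\frac{\alpha'(x)}{h_+}(\xi_--x\xi_+)^2 .
\end{equation}

\subsection{Scaled eigenvalue problem}

We call $\lambda$ an \emph{eigenvalue} if $I+\lambda J$ has a critical configuration with all $w_i\ne0$. Put $a_i^-=h_{i-1}/R_i$ and $a_i^+=h_i/R_i$. Varying $w_i$ shows that it is a translate of $\pm W_{\kappa_i}$, where
$$\kappa_i=\lambda+(a_i^+)^2+\sum_{l>i}\big((a_l^+)^2-(a_l^-)^2\big).$$
Varying $R_i$ then shows that each ring is balanced. Thus the critical point equations are
\begin{equation}\label{EL}
\begin{cases}
a_1^-=0,\quad a_i^-\ge0,\quad a_i^+-a_i^-=M(\kappa_i)/2,\\
(a_i^+)^2+a_i^+a_i^-+(a_i^-)^2=3\gamma\kappa_i,\\
\kappa_i-(a_i^+)^2=\kappa_{i+1}-(a_{i+1}^-)^2\ \ (i<j),\qquad \kappa_j-(a_j^+)^2=\lambda .
\end{cases}
\end{equation}

\begin{proposition}\label{eig}
Let $j\ge1$.
\begin{enumerate}
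\item[(i)] System \eqref{EL} has exactly one solution with all $\kappa_i>0$. It satisfies $\lambda=\lambda_j$, $\kappa_i=K(x_i)$ and $a_i^-=x_ia_i^+$.
\item[(ii)] Define $h_j^*=1$, $h_{i-1}^*=x_ih_i^*$ and $R_i^*=h_i^*/a_i^+$. Then $(R_i^*,W_{\kappa_i})_{i=1}^j$ is a critical configuration of $I+\lambda_jJ$.
\item[(iii)] On the partitions $0=h_0<h_1<\dots<h_j=1$, the function $\Sigma(h)=\sum_i\Lambda(h_{i-1},h_i)$ has positive definite Hessian. Its minimum is $\Sigma(h^*)=\lambda_j$.
\end{enumerate}
Moreover, \eqref{weyl} holds.
\end{proposition}
\begin{proof}
(i) Put $y_i=a_i^-/a_i^+\in[0,1)$. The first two lines of \eqref{EL} are equivalent to $y_1=0$, $\kappa_i=K(y_i)$ and $(a_i^+)^2=3\gamma\kappa_i/(1+y_i+y_i^2)$. Then $\kappa_i-(a_i^-)^2=\alpha(y_i)$ and $\kappa_i-(a_i^+)^2=\beta(y_i)$, so the last line is \eqref{rec}.

(ii) We have $3\gamma\kappa_i(R_i^*)^2=(h_i^*)^2+h_i^*h_{i-1}^*+(h_{i-1}^*)^2$, and $\kappa_i$ is strictly decreasing in $i$. Hence the radii increase. The fluxes are the $h_i^*$, and \eqref{EL} holds.

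(iii) By \eqref{dL}, the Hessian is nonnegative, and a null vector satisfies $\xi_{i-1}=(h_{i-1}/h_i)\xi_i$ for all $i$. As $\xi_j=0$, it vanishes. At $h^*$ we have $\partial_i\Sigma=\beta(x_i)-\alpha(x_{i+1})=0$ for $i<j$, and Euler's identity gives $\Sigma(h^*)=\beta(x_j)=\lambda_j$.

Finally, $\eps_k=1-x_k\to0$, because $\beta<\alpha$ on $[0,1)$. Since $1-\gamma=(1+\sigma)(1-3\gamma)$,
$$\lambda_k\sim3^{-\sigma/2}(1+\sigma)\lambda_1\eps_k^\sigma,\qquad \frac{\lambda_{k-1}}{\lambda_k}-1=\frac{\alpha(x_k)}{\beta(x_k)}-1\sim\frac{\sigma}{1+\sigma}\,\eps_k .$$
Therefore $\lambda_k^{-1/\sigma}-\lambda_{k-1}^{-1/\sigma}\to\sqrt3\,(1+\sigma)^{-1-1/\sigma}\lambda_1^{-1/\sigma}$, and \eqref{weyl} follows by summation.
\end{proof}

The numbers $\kappa_i$ and $a_i^\pm$ in (i) do not depend on $j$, and we keep this notation for them. We also put $\lambda_0=\alpha(0)=\kappa_1$.

Partitions into $k$ intervals, with a sign on each interval, form a sphere $S^{k-1}$. By (iii), balanced rings have negative total energy on this sphere when $\omega<\lambda_k$. However, their radii need not be in increasing order. The following choice of radii corrects this.

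\begin{lemma}\label{ordered}
Let $i\ge1$, $0\le h_-<h_+$ and $3\gamma\kappa_iR^2=h_+^2+h_+h_-+h_-^2$. Then
$$e(h_-,h_+,R)\le\lambda_{i-1}h_--\lambda_ih_+ .$$
\end{lemma}
\begin{proof}
Put $Q=\gamma\kappa_i$, $M=2(h_+-h_-)/R$ and $s=(h_++h_-)/(2R)$. Then $s^2+M^2/48=Q$ and $M\le4s$, so that
\begin{equation}\label{range}
0<M\le\sqrt{12Q},\qquad 3Q/4\le s^2\le Q .
\end{equation}
Let $M_i=M(\kappa_i)$ and $s_i$ be the values corresponding to $h_-=x_ih_+$. The frequency of the ring is $\kappa=\kappa_i(M/M_i)^\theta$, with $\theta=2\gamma/(1-2\gamma)$. We must show that
$$G(M):=\frac{e+\lambda_ih_+-\lambda_{i-1}h_-}{R}=\Big(\gamma-\frac12\Big)\kappa M+\frac{QM}2+\frac{\lambda_i+\lambda_{i-1}}4M-(\lambda_{i-1}-\lambda_i)s$$
is nonpositive. At $M=M_i$ the ring is balanced, so $G(M_i)=0$ by \eqref{dL} and Euler's identity. Since $\lambda_i=\kappa_i-(s_i+M_i/4)^2$ and $\lambda_{i-1}=\kappa_i-(s_i-M_i/4)^2$,
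$$G'(M)=\frac{\kappa_i-\kappa}2+\frac{s_iM_i}{48}\Big(\frac Ms-\frac{M_i}{s_i}\Big).$$
Because $2\gamma\le\min\{\theta,1\}$, we have $|t^\theta-1|\ge2\gamma|t-1|/\max\{t,1\}$ for $t>0$. By \eqref{range}, the first term therefore has modulus at least $\sqrt{Q/12}\,|M-M_i|$. Since $\frac{d}{dM}(M/s)=Q/s^3$, the second has modulus at most $\frac19\sqrt Q\,|M-M_i|$. Hence $G'$ has the sign of $M_i-M$, and $G\le0$.
\end{proof}

\begin{proposition}\label{sphere}
If $0<\omega<\lambda_k$, there is an odd continuous map $\Gamma_0:S^{k-1}\to\{\Phi_\omega<0\}$. When $k=1$ we may take $\Gamma_0(1)\ge0$.
\end{proposition}
\begin{proof}
For $\xi\in S^{k-1}$ put $h_i=\xi_1^2+\dots+\xi_i^2$. When $\xi_i\ne0$, let $R_i(\xi)$ be the radius in Lemma \ref{ordered} for the pair $(h_{i-1},h_i)$, and let $w_{i,\xi}$ be the corresponding positive soliton. These depend continuously on $\xi$. They form a configuration, because $R_l\ge(\kappa_i/\kappa_l)^{1/2}R_i>R_i$ for $l>i$. Summing the inequalities of Lemma \ref{ordered}, we see that this configuration has $I+\omega J\le\omega-\lambda_k$.

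We now switch off the rings with small $\xi_i$. Let $\chi:\R\to[-1,1]$ be odd and continuous, equal to $0$ on $[0,\delta]$ and to $1$ on $[2\delta,\infty)$. Replace $w_{i,\xi}$ by $\chi(\xi_i)w_{i,\xi}$. No positive term of $I+\omega J$ increases. By \eqref{range} the soliton frequencies are bounded, so $R_i\int w_{i,\xi}^p\le C\xi_i^2$ by \eqref{sol}. Thus the new configuration has $I+\omega J\le\omega-\lambda_k+Ck\delta^2$, which is negative for small $\delta$. Put
$$u_{\xi,t}(r)=\min\{r,1\}\sum_{i}\chi(\xi_i)\,w_{i,\xi}\big(r-tR_i(\xi)\big).$$
This is odd and continuous in $\xi$, with values in $E$. Lemma \ref{limit} applies along any sequences $\xi^n\to\xi$ and $t_n\to\infty$. By compactness of the sphere, $\max_\xi\Phi_\omega(u_{\xi,t})<0$ for large $t$.
\end{proof}

\section{Compactness of solutions}\label{Scomp}

For a solution $u$, put $A(r)=\omega+\int_r^\infty au^2\,ds$ and $V=a^2+A$. Then $u\in C^2(0,\infty)$ and
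\begin{equation}\label{ode}
u''+\frac{u'}r=Vu-|u|^{p-2}u,\qquad a'=\frac{u^2}2-\frac ar,\qquad A'=-au^2,\qquad V'=-\frac{2a^2}r .
\end{equation}
The last three identities hold for every $u\in E$. In particular, $V$ is nonincreasing and $V\ge\omega$. Put
$$H=\frac12u'^2-\frac12Vu^2+\frac1p|u|^p,\qquad g=u'^2-a^2u^2 .$$
By \eqref{ode}, $H'=-g/r$ and
\begin{equation}\label{poh}
r\Big[\frac12\big(u'^2+a^2u^2+\omega u^2\big)-\frac1p|u|^p\Big]=\frac{rg}2-\Big(\frac{r^2H}2+ra(A-\omega)\Big)' .
\end{equation}
This Pohozaev-type identity lets us compute the energy up to a bounded error, even when the mass diverges.

\begin{proposition}\label{blow}
Let $u_n$ be solutions with frequencies $\omega_n\to\omega>0$. Along a subsequence, one of the following holds.
\begin{enumerate}
\item[(i)] $u_n$ converges in $E$.
\item[(ii)] $\Phi_{\omega_n}(u_n)\to-\infty$.
\item[(iii)] $\Phi_{\omega_n}(u_n)$ is bounded, $\mu(u_n)\to\infty$, and $\omega=\lambda_j$ for some $j\ge1$. The hypotheses of Lemma \ref{limit} hold with $t_n=\mu(u_n)$ and $z=(R_i^*,\pm W_{\kappa_i})_{i=1}^j$, for some choice of signs.
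\end{enumerate}
\end{proposition}
\begin{proof}
We pass to subsequences freely and often omit the index $n$.

\emph{Step 1: decomposition.} By Lemma \ref{apriori}, there are $j\ge0$ and $1=r_0<r_1<\dots<r_j$ such that $r_{i+1}-r_i\to\infty$, \eqref{decay} holds, and $|u(r_i)|$ stays away from zero for $i\ge1$. If $j=0$, then $(u_n)$ is a bounded Palais--Smale sequence for $\Phi_\omega$, and (i) holds.

Let $j\ge1$. By the same lemma, $a$ and $V$ are bounded on $[1,\infty)$, so $|V'|\le C/r$. Hence $V(r_i+\cdot)$ tends locally uniformly to a constant $\hat\kappa_i\ge\omega$. The functions $u(r_i+\cdot)$ tend in $C^1_{\rm loc}$ to a nonzero decaying solution of $-w''+\hat\kappa_iw=|w|^{p-2}w$. After a bounded shift of $r_i$, this limit is $w_i=\pm W_{\hat\kappa_i}$. Also
$$a(r_i+x)\to b_i(x)=b_i^-+\frac12\int_{-\infty}^xw_i^2,\qquad b_i^-\ge0,\qquad b_i^+:=b_i^-+\frac12M(\hat\kappa_i).$$
Let $s_i=(r_i+r_{i+1})/2$ for $i<j$, and $s_j=\infty$. By \eqref{decay} and \eqref{ode},
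\begin{equation}\label{match}
\begin{aligned}
h_u(s_{i-1})/r_i&\to b_i^-,&\qquad A(s_{i-1})&\to\hat\kappa_i-(b_i^-)^2,\\
h_u(s_i)/r_i&\to b_i^+,& A(s_i)&\to\hat\kappa_i-(b_i^+)^2 .
\end{aligned}
\end{equation}
Since $h_u(s_0)$ is bounded, $b_1^-=0$. Thus $(\hat\kappa_i,b_i^\pm)$ satisfy the first and third lines of \eqref{EL} with $\lambda=\omega$. Moreover, $r_i/r_{i+1}\to b_{i+1}^-/b_i^+$ for $1\le i<j$.

\emph{Step 2: the energy.} Put $H_i=H(s_i)$, so that $H_j=0$. Since $H'=-g/r$, dominated convergence and \eqref{sol} give
\begin{equation}\label{force}
r_i(H_{i-1}-H_i)\to F_i:=\int_\R(w_i'^2-b_i^2w_i^2)=M(\hat\kappa_i)\Big(\gamma\hat\kappa_i-\frac{(b_i^+)^2+b_i^+b_i^-+(b_i^-)^2}3\Big).
\end{equation}
Similarly, since $w_i'^2$ is even,
$$\int_{s_{i-1}}^{s_i}rg\,dr-r_i^2(H_{i-1}-H_i)=\int_{s_{i-1}}^{s_i}\frac{r^2-r_i^2}r\,g\,dr\to-2d_i,\qquad d_i=\int_\R x\,b_i^2w_i^2\,dx .$$
By \eqref{decay}, $|H_i|\le Ce^{-c(r_{i+1}-r_i)}$ for $i<j$. Therefore
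\begin{equation}\label{far}
r_{i+1}^2H_i\to0\quad\text{whenever}\quad\lim r_i/r_{i+1}<1,
\end{equation}
and in particular for $i=0$. Summing over $i$, we obtain
\begin{equation}\label{energy}
\frac12\int_{s_0}^\infty rg\,dr=\frac12\sum_{i=1}^{j-1}(r_{i+1}^2-r_i^2)H_i-\sum_{i=1}^jd_i+o(1).
\end{equation}
By \eqref{poh} on $[1,\infty)$ and Lemma \ref{apriori}, the left side equals $\Phi_{\omega_n}(u_n)+O(1)$.

\emph{Step 3: clusters.} Divide $\{1,\dots,j\}$ into maximal blocks of consecutive indices within which $r_i/r_{i+1}\to1$. Let $\{i_1,\dots,i_2\}$ be a block. By \eqref{force} and \eqref{far}, $F_{i_1}+\dots+F_{i_2}=0$. Within the block $b_{i+1}^-=b_i^+$, so $\hat\kappa_i$ is constant by \eqref{match}, and $F_i$ is strictly decreasing. Hence, for $i_1\le i<i_2$,
$$r_iH_i\to F_{i+1}+\dots+F_{i_2}<0,\qquad\text{so that}\qquad(r_{i+1}^2-r_i^2)H_i\to-\infty .$$
If some block has more than one element, then (ii) follows from \eqref{far} and \eqref{energy}.

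Otherwise the energy is bounded and every $F_i$ vanishes, which is the second line of \eqref{EL}. By Proposition \ref{eig}, $\omega=\lambda_j$, $\hat\kappa_i=\kappa_i$ and $b_i^\pm=a_i^\pm$. Then \eqref{match} gives $r_i/\mu(u_n)\to R_i^*$, and (iii) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tcomp}]
\addcontentsline{toc}{subsection}{Proof of Theorem~\ref{Tcomp}}
By Proposition \ref{blow}, no subsequence has energy tending to $+\infty$. The additional assumptions exclude (ii) and (iii).
\end{proof}

\section{Solutions below the threshold}\label{Sbelow}

Fix $k\ge1$ and $\omega\in(0,\lambda_k)$. Extend the map $\Gamma_0$ of Proposition \ref{sphere} to $\R^k$, homogeneously of degree one, and put
$$c^*=\max_{|y|\le1}\Phi_\omega(\Gamma_0(y)).$$
We penalise large masses by setting
$$\Phi^L(u)=\Phi_\omega(u)+L\,\Psi\big(\mu(u)/L\big),\qquad\Psi(s)=(s-1)_+^3 .$$
We always take $L\ge1$ larger than the masses of all $\Gamma_0(y)$ with $|y|\le1$. By \eqref{lower} and the bound $h_u(r)\le Cr\|u\|_{L^4}^2$, the functional $\Phi^L$ is coercive. It therefore satisfies the Palais--Smale condition. There are $\rho,c_0>0$, independent of $L$, such that
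\begin{equation}\label{small}
\Phi^L(u)\ge c_0\|u\|^2\quad\text{for }\|u\|\le\rho .
\end{equation}
A critical point of $\Phi^L$ is a solution with frequency $\omega+\Psi'(\mu(u)/L)$. We call it \emph{spurious} if $\mu(u)>L$ and $0\le\Phi^L(u)\le c^*$. All other critical points at these levels solve \eqref{P} with frequency $\omega$.

\begin{lemma}\label{spur}
The following hold for all sufficiently large $L$.
\begin{enumerate}
\item[(i)] If $\omega$ is not an eigenvalue, there are no spurious critical points.
\item[(ii)] Let $\omega=\lambda_j$, so that $j-1\ge k$. There are a closed ball $B\subset\R^{j-1}$, centred at $0$, and positivity preserving linear maps $T_\tau:E\to E$, $\tau\in B$, such that $T_0$ is the identity and $(\tau,v)\mapsto T_\tau v$ is continuous. The function $f_v(\tau)=\Phi^L(T_\tau v)$ depends continuously on $v$ in $C^2(B)$, and the open symmetric set
$$U=\{v\in E:\ D^2f_v<0\text{ on }B,\ \ f_v<0\text{ on }\partial B\}$$
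contains every spurious critical point.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $u_n$ be spurious for $L_n\to\infty$. Put $q_n=\mu(u_n)/L_n>1$ and $\omega_n=\omega+\Psi'(q_n)$. By \eqref{lower}, $\Psi(q_n)\le C_pq_n+c^*$, so $q_n$ and $\omega_n$ are bounded. Also
$$\Phi_{\omega_n}(u_n)=\Phi^{L_n}(u_n)+L_n\big(q_n\Psi'(q_n)-\Psi(q_n)\big)\ge3L_n(q_n-1)^2 .$$
The left side is bounded from above by Theorem \ref{Tcomp}. Hence $q_n\to1$ and $\omega_n\to\omega$. Only case (iii) of Proposition \ref{blow} can occur, which proves (i).

Now let $\omega=\lambda_j$. For small $\tau\in\R^{j-1}$, consider the partition $h^*+\tau$, whose endpoints remain $0$ and $1$. Let $R_i(\tau)$ and $\kappa_i(\tau)$ be the radii and frequencies of its balanced rings. They are smooth in $\tau$, and equal $R_i^*$ and $\kappa_i$ at $\tau=0$. Using cutoffs near the distinct points $R_i^*$, choose smooth functions $\phi_\tau(s)$, $\psi_\tau(s)$ of $(\tau,s)$ such that
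$$\phi_\tau(R_i^*)=R_i(\tau),\qquad\phi_\tau'(R_i^*)=\Big(\frac{\kappa_i}{\kappa_i(\tau)}\Big)^{\frac12},\qquad\psi_\tau(R_i^*)=\Big(\frac{\kappa_i(\tau)}{\kappa_i}\Big)^{\frac1{p-2}} .$$
We also require $\phi_\tau(s)=s$ and $\psi_\tau(s)=1$ when $\tau=0$, and when $s$ lies outside a fixed compact subset of $(0,\infty)$. On a small ball $B$, independent of $L$, we have $\phi_\tau'>0$ and $\psi_\tau>0$. Define
$$(T_\tau v)\big(L\phi_\tau(r/L)\big)=\psi_\tau(r/L)\,v(r).$$
After the change of variable $r\mapsto L\phi_\tau(r/L)$, the parameter $\tau$ enters the flux, the mass and the energy of $T_\tau v$ only through smooth functions of $(\tau,r/L)$. This gives the continuity of $v\mapsto f_v\in C^2(B)$.

Consider the sequence $u_n$ above, with $L=L_n$. By the same change of variable and \eqref{decay}, the derivatives in $\tau$ of $\mu(T_\tau u_n)/L_n$ and of $\Phi_\omega(T_\tau u_n)/L_n$, up to third order, are bounded uniformly in $n$. For fixed $\tau$, the functions $T_\tau u_n$ satisfy the hypotheses of Lemma \ref{limit} with $t_n=L_n$ and the configuration $(R_i(\tau),\pm W_{\kappa_i(\tau)})_i$. This configuration has $J=1$ and $I=-\Sigma(h^*+\tau)$. Hence $\mu(T_\tau u_n)/L_n\to1$ in $C^2(B)$ and, since $\Psi\in C^2$,
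$$L_n^{-1}f_{u_n}\to\lambda_j-\Sigma(h^*+\cdot)\quad\text{in }C^2(B).$$
By Proposition \ref{eig}(iii), the limit has negative definite Hessian and is negative on $\partial B$. So every sequence of spurious critical points with $L_n\to\infty$ has a subsequence lying in the corresponding sets $U$. This proves (ii).
\end{proof}

Fix $L$ as in the lemma, write $\Phi=\Phi^L$, and put $U=\emptyset$ in case (i). We use the deformation lemma \cite[Chapter II, Section 3]{St} in the following form. Let $c>0$, and let $\mathcal O$ be a neighbourhood of the critical set at level $c$. Then there are $\eps\in(0,c/2)$ and a continuous map $\eta:E\to E$, equal to the identity on $\{\Phi\le0\}$, such that
\begin{equation}\label{deform}
\eta(\{\Phi<c+\eps\})\subset\{\Phi<c-\eps\}\cup\mathcal O .
\end{equation}
If $\Phi$ is even, $\eta$ can be taken odd.

\begin{proof}[Proof of Theorem \ref{Tpos}]
\addcontentsline{toc}{subsection}{Proof of Theorem~\ref{Tpos}}
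Take $k=1$ and replace $|u|^p$ by $u_+^p$ in $\Phi$. Since $V\ge\omega$, critical points of the modified functional are nonnegative. Nontrivial ones are positive, by uniqueness for \eqref{ode}. Coercivity and \eqref{small} still hold. So does Lemma \ref{spur}, with $U$ defined by the modified functional, because $T_\tau$ preserves positivity. The symmetry of $U$ is not needed here.

Let $c$ be the infimum of $\max\Phi$ over paths from $0$ to $\{\Phi<0\}$. Then $c_0\rho^2\le c\le c^*$. Suppose that all critical points at level $c$ are spurious. By \eqref{deform} with $\mathcal O=U$, some admissible path lies in $\{\Phi<c-\eps\}\cup U$. Stop it at the first point $v$ where $\Phi(v)=c-\eps/2$. Then $v\in U$.

Choose $\tau\in\partial B$ with $\nabla f_v(0)\cdot\tau\le0$, and continue the path by $T_{t\tau}v$, $0\le t\le1$. By concavity, $\Phi\le c-\eps/2$ along this arc, and the arc ends in $\{\Phi<0\}$. This contradicts the definition of $c$.
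\end{proof}

For multiplicity we use a form of Benci's pseudo-index \cite{Be} in which the minimax sets have controlled dimension. The general position argument is in the spirit of Lazer and Solimini \cite{LS}. It is combined with the cutting step above, which is needed when this dimension equals the number of concave directions.

\begin{proof}[Proof of Theorem \ref{Tmult}]
\addcontentsline{toc}{subsection}{Proof of Theorem~\ref{Tmult}}
For $1\le l\le k$, an \emph{$l$-triple} consists of a bounded symmetric open neighbourhood $D$ of $0$ in $\R^k$ and odd continuous maps $F:\R^k\to\R^{k-l}$ and $\Gamma:\R^k\to E$, such that
$$\Phi\circ\Gamma<0\ \text{ on }Z\cap\partial D,\qquad\text{where }Z=\overline D\cap F^{-1}(0).$$
Its level is $\max_Z\Phi\circ\Gamma$. Let $c_l$ be the infimum of the levels of all $l$-triples. Appending a zero component to $F$ shows that $c_l\le c_{l+1}$. The unit ball with $\Gamma_0$ shows that $c_k\le c^*$.

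By the Borsuk--Ulam theorem, $F$ vanishes at some boundary point $y$ of $D\cap\{\|\Gamma\|<\rho\}$. By \eqref{small}, $y\notin\partial D$, so $\|\Gamma(y)\|=\rho$. Thus $c_1\ge c_0\rho^2>0$.

Let $\mathcal K_c$ be the set of critical points of $\Phi$ at level $c$ with $\mu\le L$. It suffices to rule out the following two cases:
\begin{enumerate}
\item[(A)] $c=c_l$ and $\mathcal K_c=\emptyset$;
\item[(B)] $c=c_l=c_{l+1}$ and $\mathcal K_c$ is finite.
\end{enumerate}

\emph{Step 1.} In either case there are $\eps\in(0,c/2)$ and an $l$-triple with
\begin{equation}\label{inU}
\Gamma(Z)\subset\{\Phi<c-\eps\}\cup U .
\end{equation}
In case (A), apply \eqref{deform} with $\mathcal O=U$ to an almost optimal $l$-triple. In case (B), choose a bounded linear functional $\ell$ that does not vanish on $\mathcal K_c$. Apply \eqref{deform} with $\mathcal O=U\cup\{\ell\ne0\}$ to an almost optimal $(l+1)$-triple, and append $\ell\circ\Gamma$ to $F$, where $\Gamma$ is the deformed map.

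If $U=\emptyset$, then \eqref{inU} contradicts $c=c_l$. So we may assume that $\omega=\lambda_j$, with $j-1\ge l$.

\emph{Step 2.} By compactness, \eqref{inU} and the boundary condition persist under small uniform changes of $F$ on $\overline D$. Approximate $F$ by an odd polynomial map and add a small generic linear map. We may then assume that $Y=F^{-1}(0)\setminus\{0\}$ is a smooth $l$-dimensional manifold.

Put $\varphi=\Phi\circ\Gamma$ and $b(y)=\nabla f_{\Gamma(y)}(0)\in\R^{j-1}$. Both are even and continuous. Let $\tau_0$ be the radius of $B$. Approximate $b$ by an even polynomial map, and subtract a small regular value of its restriction to $Y$. This gives an even smooth map $\tilde b$ with $|\tilde b-b|\le\eps/(4\tau_0)$ on $\overline D$. Its zeros on $Y$ are isolated, because $l\le j-1$. The compact subset $Z\cap\{\varphi\ge c-\eps\}$ of $Y$ contains only finitely many of them. We can therefore choose $c-\eps<c'<c''<c-\eps/2$ such that
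$$\tilde b\ne0\quad\text{on}\quad Z_1=Z\cap\{c'\le\varphi\le c''\}.$$

\emph{Step 3.} Define
$$\tau(y)=-\tau_0\,\frac{\varphi(y)-c'}{c''-c'}\,\frac{\tilde b(y)}{|\tilde b(y)|}\ \text{ on }Z_1,\qquad\tau(y)=0\ \text{ on }Z\cap\{\varphi\le c'\},$$
and extend $\tau$ to an even continuous map $\R^k\to B$. Put $D'=D\cap\{\varphi<c''\}$ and $\Gamma'(y)=T_{\tau(y)}\Gamma(y)$. By \eqref{inU}, $\Gamma(Z_1)\subset U$. Concavity then gives
$$\Phi(\Gamma'(y))\le\varphi(y)+b(y)\cdot\tau(y)\le c''+\eps/4<c\qquad\text{for }y\in Z_1 .$$
On $Z\cap\{\varphi\le c'\}$ we have $\Gamma'=\Gamma$.

Let $y\in\partial D'$ with $F(y)=0$. If $y\in\partial D$, then $\varphi(y)<0$ and $\Gamma'(y)=\Gamma(y)$. Otherwise $\varphi(y)=c''$ and $\tau(y)\in\partial B$. In both cases $\Phi(\Gamma'(y))<0$. Thus $(D',F,\Gamma')$ is an $l$-triple whose level is smaller than $c_l$, a contradiction.
\end{proof}

\section{Solutions at the threshold}\label{Send}

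In this section $N=0$. Let $d$ be the constant $d_1$ in \eqref{energy} for a single ring, that is,
\begin{equation}\label{defd}
d=\int_\R x\Big(\frac12\int_{-\infty}^xW_{\kappa_1}^2\Big)^2W_{\kappa_1}^2(x)\,dx .
\end{equation}

\begin{proof}[Proof of Theorem \ref{Tend}]
\addcontentsline{toc}{subsection}{Proof of Theorem~\ref{Tend}}
We use property (a) from the introduction, proved in \cite{PR}. It shows that $c_*=\inf\Phi_{\lambda_1}$ is finite, and that for $\omega_n\searrow\lambda_1$ the functional $\Phi_{\omega_n}$ has a minimiser $u_n\ge0$. Since $\Phi_{\omega_n}$ decreases pointwise to $\Phi_{\lambda_1}$, we have $\Phi_{\omega_n}(u_n)\to c_*$. By Lemma \ref{numbers}, $c_*<0$. So if a subsequence converges, its limit is a positive minimiser.

Suppose not. Then Proposition \ref{blow}(iii) holds with $j=1$, and we use the notation of its proof. The functions $u_n$ are bounded in $H^1_{\rm loc}(\R^2)$, so $h_{u_n}(r)\le Cr^{3/2}$ near $0$. Hence $V$ is uniformly bounded on $[0,\infty)$, and a subsequence of $(u_n)$ converges in $C^1_{\rm loc}(\R^2)$ to some $v$. The functions $u_n$ and $u_n'$ decay exponentially on $[1,s_0]$, uniformly in $n$, and $A(s_0)\to\kappa_1$ by \eqref{match}. Thus $v\in E$ is a solution with frequency $\kappa_1$.

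For $N=0$ the boundary terms in \eqref{poh} vanish, so the energy of any solution is $\frac12\int_0^\infty rg\,dr$. Applying this to $u_n$ and to $v$, and using \eqref{energy}, we find
\begin{equation}\label{split}
c_*=\Phi_{\kappa_1}(v)-d,\qquad\Phi_{\kappa_1}(v)=\frac{X-Y}2,
\end{equation}
where $X=\int_0^\infty v'^2r\,dr$ and $Y=\int_0^\infty h_v^2v^2r^{-1}dr$. Lemma \ref{numbers} gives $c_*<-d$, so $X<Y$. By an integration by parts, Hardy's inequality $\int h_v^2r^{-3}dr\le\frac14\int v^4r\,dr$, and \eqref{sd},
$$Y=\frac43\int_0^\infty\frac{h_v^3}{r^3}\,dr\le\frac{\mu(v)}3\int_0^\infty v^4r\,dr\le\frac{2\mu(v)}3(X+Y)<\frac{4\mu(v)}3\,Y .$$
Thus $\mu(v)>3/4>1/\sqrt3$. By Lemma \ref{numbers} and \eqref{split},
$$\Phi_{\lambda_1}(v)=\Phi_{\kappa_1}(v)-(\kappa_1-\lambda_1)\mu(v)<\Phi_{\kappa_1}(v)-d=c_*,$$
which is impossible.
\end{proof}

\appendix

\section{Appendix: Uniform estimates for solutions}

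\begin{lemma}\label{apriori}
Let $0<\delta<1$. There are $C,c>0$, depending only on $\delta$, $p$ and $N$, such that every solution with $\delta\le\omega\le1/\delta$ has the following properties.
\begin{enumerate}
\item[(i)] $\int_0^1\big(u'^2+u^2+|u|^p+a^2u^2+N^2u^2/r^2\big)r\,dr\le C$.
\item[(ii)] $|u|+|u'|+|a|+|A|+V\le C$ on $[1,\infty)$.
\item[(iii)] The set $S=\{r\ge1:|u(r)|^{p-2}\ge\delta/2\}$ is covered by at most $C$ unit intervals, and
$$|u(r)|+|u'(r)|\le Ce^{-c\,\operatorname{dist}(r,\,S\cup\{1\})}\quad\text{for }r\ge1 .$$
\end{enumerate}
\end{lemma}
\begin{proof}
Since $ra$ is nondecreasing, there is $r_*\in[0,\infty]$ with $a<0$ on $(0,r_*)$ and $a\ge0$ on $(r_*,\infty)$. We have
$$\int_0^{r_*}u^2r\,dr\le2|N|,\qquad|a|\le|N|/r\ \text{ on }(0,r_*),\qquad a^2\le V\ \text{ on }(r_*,\infty).$$

(i) Given $t\ge0$, let $0\le\zeta\le1$ be a cutoff equal to $1$ on $[t-1,t+1]$, supported in $[t-2,t+2]$, with $|\zeta'|\le2$. Put $f=u\zeta^2$ and $T=\int_0^\infty(f'^2+Vf^2)r\,dr$. Testing the equation with $u\zeta^4$ gives
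\begin{equation}\label{ims}
T=\int_0^\infty|u|^{p-2}f^2r\,dr+4\int_0^\infty u^2\zeta^2\zeta'^2r\,dr .
\end{equation}
As in \eqref{sd},
\begin{equation}\label{locsd}
\frac12\int_{r_*}^\infty u^2f^2r\,dr=\int_{r_*}^\infty(ra)'f^2dr\le-2\int_{r_*}^\infty aff'r\,dr\le T .
\end{equation}
On $(r_*,\infty)$ we use \eqref{locsd} and $|u|^{p-2}\le u^2/8+C$. On $(0,r_*)$, the H\"older and Gagliardo--Nirenberg inequalities give
$$\int_0^{r_*}|u|^{p-2}f^2r\,dr\le C\|f\|_{L^{4/(4-p)}(\R^2)}^2\le\frac T4+C\int_0^\infty f^2r\,dr .$$
Inserting these bounds in \eqref{ims}, and using \eqref{locsd} again, we get
$$T\le C\int_0^\infty u^2\zeta^2r\,dr\le C+C\sqrt{(1+t)T}.$$
Hence $T\le C(1+t)$. Since $V\ge\delta$, it follows that $|u|\le C_0$ on $[1,\infty)$ and that $u$ is bounded in $H^1$ of the disc of radius $2$. In particular, $h_u(r)\le Cr$ on $[0,2]$. If $N\ne0$, this gives $V(r)\ge\int_r^{2r}2a^2s^{-1}ds\ge c/r^2$ for $r\le c$. Now (i) follows from the bound on $T$.

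(ii) Let $V_0=C_0^{p-2}+1+1/\delta$, and suppose that $V(1)>V_0$. Choose $R>1$ with $V(R)=V_0$. On $[1,R]$ we have $-\Delta|u|+|u|\le0$, so by comparison
$$|u(r)|\le C_0\big(e^{-(r-1)/2}+e^{-(R-r)/2}\big).$$
Thus $|a|\le C/r+Ce^{-(R-r)}$ on $[1,R]$, and $V(1)=V_0+\int_1^R2a^2r^{-1}dr\le C$. In all cases $V$ is bounded on $[1,\infty)$, and hence so are $a$ and $A$. Finally, \eqref{ode} gives $|u'(r)|\le C\max_{[r,r+1]}|u|$.

(iii) If $t\in S$, then by (ii) $|u|\ge c$ on $[t,t+c]$. If $t+1\le r_*$, then $h_u$ increases by a fixed amount on $[t,t+1]$. If $t\ge r_*$, then $a$ is bounded below by a positive constant on $[t+c/2,t+c]$, so $A$ decreases by a fixed amount on $[t,t+1]$. But $h_u\le|N|$ on $(0,r_*)$, and $A$ is bounded and nonincreasing beyond $\max\{1,r_*\}$. So every $1$-separated subset of $S$ has bounded cardinality. On $(1,\infty)\setminus S$ we have $-\Delta|u|+\frac\delta2|u|\le0$. Comparison with $e^{\pm cr}$, where $c^2+c\le\delta/2$, gives the decay of $u$, and the decay of $u'$ follows as in (ii).
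\end{proof}

\section{Appendix: Two explicit inequalities}

\begin{lemma}\label{numbers}
Let $N=0$ and let $d$ be given by \eqref{defd}. Then
$$d\le\frac{\kappa_1-\lambda_1}{\sqrt3}<-\inf_E\Phi_{\lambda_1}.$$
\end{lemma}
\begin{proof}
Put $\nu=2/(p-2)>1$. Then $\gamma=1/(2\nu+1)$, $\nu\sigma=1+\sigma$ and
$$W_1^2(x)=(p/2)^\nu\operatorname{sech}^{2\nu}(x/\nu).$$
With $M=M(\kappa_1)$, system \eqref{EL} gives $\kappa_1-\lambda_1=M^2/4=3\gamma\kappa_1=\frac32\sigma\lambda_1$.

Let $\xi$ be a random variable with density $W_{\kappa_1}^2/M$ and distribution function $P$. The odd part of $P^2$ is $P-\frac12$, and $P(\xi)$ is uniform on $[0,1]$. By the Cauchy--Schwarz inequality,
$$d=\frac{M^3}4\,\mathbb E\Big[\xi\Big(P(\xi)-\frac12\Big)\Big]\le\frac{M^3}4\sqrt{\frac{\mathbb E\xi^2}{12}}=(\kappa_1-\lambda_1)\sqrt{\gamma\kappa_1\,\mathbb E\xi^2}.$$
The variable $2\sqrt{\kappa_1}\,\xi/\nu$ is distributed as $\log(b/(1-b))$, where $b$ has the Beta$(\nu,\nu)$ law. Its variance is therefore $2\sum_{i\ge0}(\nu+i)^{-2}\le2(\nu^{-2}+\nu^{-1})$. Hence
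$$\gamma\kappa_1\,\mathbb E\xi^2\le\frac{\nu+1}{2(2\nu+1)}\le\frac13,$$
which proves the first inequality.

For the second, take $u^2=2\mu_0t\,e^{-tr^2/2}$ with $\mu_0=(\log\frac43)^{-1/2}>1.86$. Then
$$\mu(u)=\mu_0,\qquad\int_0^\infty u'^2r\,dr=\mu_0t,\qquad\int_0^\infty a^2u^2r\,dr=\mu_0^3\,t\log\tfrac43=\mu_0t .$$
Thus $\Phi_{\lambda_1}(u)/\mu_0=\lambda_1+t-4p^{-2}(2\mu_0t)^{(p-2)/2}$. The minimum over $t>0$ is $\lambda_1-\Omega$, where
$$\Omega=\frac{2(4-p)}{p^2}\Big(\frac{4\mu_0(p-2)}{p^2}\Big)^\sigma .$$
Since $\operatorname{sech}y\ge e^{-y^2/2}$, we have $m\ge(p/2)^\nu\sqrt{\pi\nu}$. The formula for $\lambda_1$ then gives
$$\frac\Omega{\lambda_1}\ge\frac{p+2}{2p}\left(\mu_0\sqrt{\frac{2\pi}3}\,\frac{\sqrt{p+2}}p\right)^\sigma .$$
Using $\log\frac{2p}{p+2}\le\frac{p-2}{p+2}$ and $\log(\mu_0\sqrt{2\pi/3})>0.99$, we obtain
$$\frac1\sigma\log\frac\Omega{\lambda_1}>0.99-\Theta(p),\qquad\Theta(p)=\frac12\log\frac{p^2}{p+2}+\frac{4-p}{p+2}.$$
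Now $\Theta(2)=\frac12$ and $\Theta'(p)=\frac{(p-2)(p-4)}{2p(p+2)^2}<0$ on $(2,4)$. Hence $\Omega/\lambda_1-1>0.49\,\sigma$, and
$$-\inf_E\Phi_{\lambda_1}\ge\mu_0(\Omega-\lambda_1)>0.9\,\sigma\lambda_1>\frac{\sqrt3}2\sigma\lambda_1=\frac{\kappa_1-\lambda_1}{\sqrt3}.$$
This completes the proof.
\end{proof}

\end{document}
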